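\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\Er}{\mathscr{E}}
\newcommand{\Fr}{\mathscr{F}}
\newcommand{\Vr}{\mathscr{V}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\father}[1]{\overleftarrow{#1}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weighted shifts and Laplacians on trees]{Weighted shifts and
asymptotic eigenvalue distribution for Laplacians on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

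\begin{document}

\begin{abstract}
We give a short proof of Gol\'enia's theorem on the form-domain, the
essential spectrum and the eigenvalue asymptotics of magnetic
Laplacians on perturbed weighted trees. The estimate on the tree reduces
to Pythagoras' theorem. It also gives a necessary and sufficient
condition on the weights for the underlying form inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical way to handle a singular potential $W$ on $\R^n$ is to
factor out the free operator:
\begin{equation}\label{e:cont}
-\Delta_{\R^n}+W+c=(-\Delta_{\R^n}+c)^{1/2}\,(1+S_c)\,(-\Delta_{\R^n}+c)^{1/2}.
\end{equation}
If $S_c$ has small norm for large $c$, one reads off both the
form-domain and the resolvent. We use \eqref{e:cont} on a tree with the
roles exchanged: the factor that we pull out is a multiplication
operator, the degree. This gives a short proof of the main theorem of
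\cite{Go}.

We keep the setting of that paper. A \emph{graph}
$G=(\Vr,\Er,m,\theta)$ consists of a countably infinite set $\Vr$, a
symmetric edge weight $\Er:\Vr\times\Vr\to[0,\infty)$, a vertex weight
$m:\Vr\to(0,\infty)$, and an antisymmetric \emph{phase}
$\theta:\Vr\times\Vr\to[-\pi,\pi]$. Its edges are the pairs $\{x,y\}$
with $\Er(x,y)>0$. All graphs are connected, locally finite and without
loops. A \emph{tree} is a graph without cycles. The space
$\ell^2(\Vr,m^2)$ carries the scalar product
$\langle f,g\rangle=\sum_x m^2(x)\overline{f(x)}g(x)$. On the subspace
$\Cc_c(\Vr)$ of finitely supported functions, the \emph{magnetic
Laplacian} is given by
\[
\Delta_{\Er,\theta}f(x):=\frac1{m^2(x)}\sum_{y\in\Vr}\Er(x,y)
\big(f(x)-e^{\rmi\theta_{x,y}}f(y)\big),
\]
so that
\begin{equation}\label{e:form}
\langle f,\Delta_{\Er,\theta}f\rangle=\frac12\sum_{x,y\in\Vr}\Er(x,y)
\big|f(x)-e^{\rmi\theta_{x,y}}f(y)\big|^2.
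\end{equation}
The same symbol stands for its Friedrichs extension. The \emph{weighted
degree} is $d_G(x):=m^{-2}(x)\sum_y\Er(x,y)$, and $F(Q)$ is the
multiplication by a function $F$.

Throughout, $G_\circ=(\Vr,\Er_\circ,m,\theta)$ is a tree and
$d:=d_{G_\circ}$. For $c\geq1$, we set
\[
T_c:=(d(Q)+c)^{-1/2},\qquad
p_c(x,y):=\frac{\Er_\circ(x,y)}{m^2(x)(d(x)+c)},\qquad
r(c):=\sup_{x\in\Vr}\sum_{y\in\Vr}p_c(x,y)\,p_c(y,x).
\]
The operator $T_c$ is bounded and maps $\Cc_c(\Vr)$ onto itself. Since
$\sum_y p_c(x,y)\leq1$, one may think of $r(c)$ as the largest
probability that a killed random walk returns in two steps. This number
measures the off-diagonal part of the Laplacian, up to a factor $2$.

\begin{proposition}\label{p:shift}
The operator $A_c:=T_c\,(d(Q)-\Delta_{\Er_\circ,\theta})\,T_c$ extends
from $\Cc_c(\Vr)$ to a bounded self-adjoint operator, and
\[
\sqrt{r(c)}\leq\|A_c\|\leq2\sqrt{r(c)}.
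\]
\end{proposition}

From the upper bound we deduce the following.

\begin{theorem}\label{t:tree}
Assume that the tree $G_\circ$ satisfies
\begin{equation}\label{e:hyp}
\lim_{c\to\infty}r(c)=0.
\end{equation}
Take a graph $G=(\Vr,\Er,m,\theta)$ and $V:\Vr\to\R$. Put
$\Lambda(x):=m^{-2}(x)\sum_{y\in\Vr}|\Er(x,y)-\Er_\circ(x,y)|$ and
suppose that
\begin{equation}\label{e:pert}
|V(x)|+\Lambda(x)=o(1+d(x)),\quad\text{as }|x|\to\infty.
\end{equation}
Then $\Hc:=(\Delta_{\Er,\theta}+V(Q))|_{\Cc_c(\Vr)}$ has the following
properties.
\begin{enumerate}
\item It is bounded from below, so it has a Friedrichs extension
$\Hc_\Fr$.
\item To each $\varepsilon>0$ corresponds $c_\varepsilon\geq0$ such
that, for $f\in\Cc_c(\Vr)$,
\begin{equation}\label{e:main}
(1-\varepsilon)\langle f,d(Q)f\rangle-c_\varepsilon\|f\|^2
\leq\langle f,\Hc f\rangle\leq
(1+\varepsilon)\langle f,d(Q)f\rangle+c_\varepsilon\|f\|^2.
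\end{equation}
Moreover, $\Dc(|\Hc_\Fr|^{1/2})=\Dc(d^{1/2}(Q))$.
\item $\ess(\Hc_\Fr)=\ess(\Delta_{\Er_\circ,\theta_\circ})$ for every
phase $\theta_\circ$.
\item $\ess(\Hc_\Fr)=\emptyset$ if and only if $d(x)\to\infty$ as
$|x|\to\infty$. When this happens, the eigenvalues, listed in increasing
order with multiplicity, satisfy
\[
\lim_{N\to\infty}\frac{\lambda_N(\Hc_\Fr)}{\lambda_N(d(Q))}=1.
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{Go} has the same conclusions. In place of
\eqref{e:hyp}, it assumes that $\inf d>0$ and that, for some
$\varepsilon_0\in(0,1)$ and $C_0<\infty$,
\begin{equation}\label{e:C0}
\Er_\circ(x,y)\,m^{-2}(x)\leq C_0\,d(x)^{1-\varepsilon_0},
\quad\text{for all }x,y\in\Vr.
\end{equation}
Theorem \ref{t:tree} contains it. Indeed, \eqref{e:C0} gives
$p_c(y,x)\leq C_0(d(y)+c)^{-\varepsilon_0}\leq C_0c^{-\varepsilon_0}$,
and $\sum_yp_c(x,y)\leq 1$ then gives $r(c)\leq C_0c^{-\varepsilon_0}$.
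The lower bound on $d$ is not needed.

Let us compare with the existing proofs. In \cite{Go}, the lower bound
in \eqref{e:main} comes from a Hardy inequality, applied to a weight
constructed recursively along the tree. The upper bound is deduced from
it by a bi-partite symmetry. Part (c) is a separate argument, with a
resolvent equation in the dual of the form-domain and a compactness
criterion based on the min-max principle. Bonnefont, Gol\'enia and Keller
\cite{BGK} obtain the analogues of (b) and (d) for unweighted sparse
graphs. They use area and co-area formulae, an ``Upside-Down-Lemma'' for
the upper bound, and Kato's inequality for the magnetic field. We refer
to \cite{BGKLM, KLW} for weighted versions of this isoperimetric method.
The shortest earlier route that we know is that of Bonnefont and
Gol\'enia \cite[Sections 3 and 4]{BG}. They prove the Hardy inequality
directly and combine it with a super-harmonic function and the
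Upside-Down-Lemma. This gives the form-domain and the asymptotics for
non-magnetic Laplacians whose outward degree tends to infinity and
dominates the rest of the degree. These works cover many graphs that are
not perturbations of trees, and we do not. For (c), we know only the
original proof.

The proof below needs no Hardy or isoperimetric inequality, and there is
no auxiliary weight to find. We estimate a norm, so the two sides of
\eqref{e:main} come together, and the phase plays no role in the
estimate. All four assertions are then read from one identity,
\eqref{e:key}. In particular, (c) becomes the resolvent equation for two
bounded operators. We import only the three textbook facts of Section
\ref{s:general}, all of which the original proof also uses.

The tools themselves are not new. The factorization \eqref{e:cont} and
the resulting formula for the resolvent, often named after Tiktopoulos,
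are standard, see \cite[Section VI.3]{Ka} and \cite{Si}. Orienting the
edges is a known way to bound an adjacency matrix, see \cite{Ha, DM}. The
orthogonality argument in Proposition \ref{p:shift} is the computation of
the norm of a weighted shift on a directed tree, as in Jab\l o\'nski, Jung
and Stochel \cite[Section 3.1]{JJS}. Our contribution is to apply it after
normalizing by $d+c$. As only a factor $2$ is lost, we also find that
\eqref{e:hyp} is necessary for \eqref{e:main}. This settles the question
of the optimal hypothesis, raised in \cite[Section 3.2]{Go}.

Section \ref{s:general} states the facts that we quote. Proposition
\ref{p:shift} and Theorem \ref{t:tree} are proved in Section
\ref{s:proof}. Section \ref{s:opt}, which the proof does not use, deals
with optimality.

\vskip1mm
\noindent\textbf{Notation:} We fix a root $\omega\in\Vr$ and write $|x|$
for the number of edges between $\omega$ and $x$ in $G_\circ$. Balls are
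finite, so $|x|\to\infty$ means that $x$ leaves every finite set. The
\emph{father} $\father x$ of $x\neq\omega$ is its unique neighbor in
$G_\circ$ that is closer to $\omega$, and $x$ is a \emph{son} of
$\father x$. The characteristic function of $X$ is $\bone_X$.

\section{General facts}\label{s:general}

\subsection{The Friedrichs extension}
Let $H$ be symmetric on a dense subspace $\Dr$ of a Hilbert space, with
$H+c\geq\delta$ for some $c\in\R$ and $\delta>0$. The form-domain
$\Dc(|H_\Fr|^{1/2})$ of its Friedrichs extension is the completion of
$\Dr$ for the scalar product $h(f,g):=\langle f,(H+c)g\rangle$. One has
$H_\Fr+c\geq\delta$ and, with $h$ extended by continuity,
\begin{equation}\label{e:fried}
h\big(f,(H_\Fr+c)^{-1}u\big)=\langle f,u\rangle,
\end{equation}
for all $f\in\Dr$ and all vectors $u$. See \cite[Theorem X.23]{RS}.

\subsection{Weyl's theorem}
If the resolvents of two self-adjoint operators, at a point outside both
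spectra, differ by a compact operator, then the essential spectra are
equal. See \cite[Theorem XIII.14]{RS}.

\subsection{The min-max principle}
For $H$ self-adjoint and bounded from below, let
\[
\mu_N(H):=\sup_{\varphi_1,\dots,\varphi_{N-1}}\
\inf_{f\perp\varphi_1,\dots,\varphi_{N-1}}\langle f,Hf\rangle,
\]
where $f$ runs over the unit vectors of the form-domain. Then
$\ess(H)=\emptyset$ if and only if $\mu_N(H)\to\infty$, and in that case
$\mu_N(H)=\lambda_N(H)$. See \cite[Theorems XIII.2 and XIII.64]{RS}.

\section{Factoring out the degree}\label{s:proof}

\subsection{A weighted shift}
We start with the unperturbed tree.

\begin{proof}[Proof of Proposition \ref{p:shift}]
In the orthonormal basis $e_x:=\bone_{\{x\}}/m(x)$, the operator $A_c$
has the Hermitian matrix
\[
\langle e_y,A_ce_x\rangle=e^{\rmi\theta_{y,x}}\sqrt{p_c(x,y)\,p_c(y,x)}.
\]
Thus $r(c)=\sup_x\|A_ce_x\|^2$, which gives the lower bound.

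Define $Be_x$ to be $A_ce_x$ on the sons of $x$, and $0$ elsewhere. No
vertex has two fathers, so the vectors $Be_x$ have disjoint supports. By
Pythagoras' theorem, for finite sums,
\[
\Big\|\sum_x a_xBe_x\Big\|^2=\sum_x|a_x|^2\|Be_x\|^2\leq r(c)\sum_x|a_x|^2.
\]
Hence $B$ extends to an operator of norm at most $\sqrt{r(c)}$. Every edge
joins a father to a son, so $A_c=B+B^*$.
\end{proof}

\subsection{The perturbation}
After the same normalization, the perturbation is small and compact.

\begin{lemma}\label{l:pert}
Under \eqref{e:pert}, the operator
$K_c:=T_c\,(\Hc-\Delta_{\Er_\circ,\theta})\,T_c$ extends from $\Cc_c(\Vr)$
to a compact self-adjoint operator, and $\|K_c\|\to0$ as $c\to\infty$.
\end{lemma}

\begin{proof}
As in \cite{Go}, we subtract the forms \eqref{e:form} of $G$ and
$G_\circ$ and use $|a-b|^2\leq2|a|^2+2|b|^2$. Applied to $T_cf$, for
$f\in\Cc_c(\Vr)$, this gives
\[
|\langle f,K_cf\rangle|\leq\langle f,w_c(Q)f\rangle,
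\quad\text{where } w_c:=\frac{|V|+2\Lambda}{d+c}.
\]
Since $K_c$ is symmetric, $\|K_c\|\leq\sup w_c$. Now $w_c\leq w_1$, the
function $w_1$ vanishes at infinity by \eqref{e:pert}, and $w_c\to0$
pointwise as $c\to\infty$. So $\sup w_c$ is finite and tends to $0$.

With $P_n:=\bone_{\{|x|>n\}}(Q)$, the same inequality gives
$\|P_nK_cP_n\|\leq\sup_{|x|>n}w_1(x)\to0$ as $n\to\infty$. Therefore $K_c$
is the norm limit of the finite rank operators $K_c-P_nK_cP_n$.
\end{proof}

\subsection{Spectral consequences}
We now put the two pieces together.

\begin{proof}[Proof of Theorem \ref{t:tree}]
It suffices to consider $\varepsilon\in(0,1)$. By \eqref{e:hyp},
Proposition \ref{p:shift} and Lemma \ref{l:pert}, we can fix $c\geq 1$
with $\|A_c\|+\|K_c\|\leq\varepsilon$. We drop the index $c$ from $T$, $A$
and $K$. By their definitions, for $f,g\in\Cc_c(\Vr)$,
\begin{equation}\label{e:key}
h(f,g):=\langle f,(\Hc+c)g\rangle
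=\big\langle T^{-1}f,(1-A+K)\,T^{-1}g\big\rangle.
\end{equation}

\emph{(a) and (b).} Taking $g=f$, we get
\[
(1-\varepsilon)\|T^{-1}f\|^2\leq h(f,f)\leq(1+\varepsilon)\|T^{-1}f\|^2.
\]
As $\|T^{-1}f\|^2=\langle f,(d(Q)+c)f\rangle$, this is \eqref{e:main} with
$c_\varepsilon=\varepsilon c$, and it shows that $\Hc+c\geq1-\varepsilon$.
It also shows that the form-domain of $\Hc_\Fr$ is the completion of
$\Cc_c(\Vr)$ for the weighted $\ell^2$ norm $\|T^{-1}\cdot\|$, namely
$\Dc(d^{1/2}(Q))$. Both \eqref{e:main} and \eqref{e:key} extend to this
space by continuity, in the form sense.

\emph{(c).} Put $g=(\Hc_\Fr+c)^{-1}u$ in \eqref{e:key}. By
\eqref{e:fried}, the left-hand side is
$\langle f,u\rangle=\langle T^{-1}f,Tu\rangle$ for all $f\in\Cc_c(\Vr)$.
Hence $Tu=(1-A+K)T^{-1}g$, that is,
\[
(\Hc_\Fr+c)^{-1}=T(1-A+K)^{-1}T.
\]
The case $\Er=\Er_\circ$, $V=0$ reads
$(\Delta_{\Er_\circ,\theta}+c)^{-1}=T(1-A)^{-1}T$. Therefore
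\[
(\Delta_{\Er_\circ,\theta}+c)^{-1}-(\Hc_\Fr+c)^{-1}
=T(1-A)^{-1}\,K\,(1-A+K)^{-1}T
\]
is compact, and Weyl's theorem gives (c) for $\theta_\circ=\theta$. Any
other phase is reached by the usual change of gauge: set
$\gamma(\omega):=0$ and
$\gamma(x):=\gamma(\father x)+(\theta-\theta_\circ)(x,\father x)$. By
\eqref{e:form}, the form of $\Delta_{\Er_\circ,\theta}$ at
$e^{\rmi\gamma}f$ equals that of $\Delta_{\Er_\circ,\theta_\circ}$ at $f$,
so the two operators are unitarily equivalent.

\emph{(d).} Since \eqref{e:main} holds on the common form-domain,
\[
(1-\varepsilon)\mu_N(d(Q))-c_\varepsilon\leq\mu_N(\Hc_\Fr)
\leq(1+\varepsilon)\mu_N(d(Q))+c_\varepsilon,\quad\text{for all }N\geq1.
\]
Thus $\ess(\Hc_\Fr)$ is empty exactly when $\ess(d(Q))$ is. As $d(Q)$ is
diagonal, this means that $d(x)\to\infty$. In that case, divide by
$\mu_N(d(Q))$, let $N\to\infty$, and then let $\varepsilon\to0$.
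\end{proof}

\section{Optimality of the hypothesis}\label{s:opt}

The lower bound of Proposition \ref{p:shift} has not been used yet. It
provides a converse.

\begin{proposition}\label{p:conv}
Let $G_\circ$ be any tree, and let $G$ and $V$ satisfy \eqref{e:pert}. If
for each $\varepsilon>0$ there is $c_\varepsilon$ such that \eqref{e:main}
holds on $\Cc_c(\Vr)$, then \eqref{e:hyp} holds.
\end{proposition}

\begin{proof}
For $c\geq\max(1,c_\varepsilon/\varepsilon)$, inequality \eqref{e:main}
gives
$|\langle f,(\Hc-d(Q))f\rangle|\leq\varepsilon\|T_c^{-1}f\|^2$, that is,
$\|K_c-A_c\|\leq\varepsilon$. So
$\sqrt{r(c)}\leq\|A_c\|\leq\varepsilon+\|K_c\|$, and Lemma \ref{l:pert}
concludes.
\end{proof}

\begin{remark}\label{r:father}
The proof in \cite[Section 3.2]{Go} uses \eqref{e:C0} only for
$y=\father x$. Theorem \ref{t:tree} covers this version too. Indeed, set
$s(c):=\sup_{x\neq\omega}p_c(x,\father x)$, so that
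$s(c)\leq C_0c^{-\varepsilon_0}$. In the sum $\sum_yp_c(x,y)p_c(y,x)$, the
sons of $x$ together contribute at most $s(c)$, and so does the father.
Hence $r(c)\leq2C_0c^{-\varepsilon_0}$.
\end{remark}

An example shows that this version is still not necessary.

\begin{proposition}
There is a tree with $\inf d>0$ which satisfies \eqref{e:hyp} and for which
\eqref{e:C0} fails for all $\varepsilon_0\in(0,1)$ and $C_0<\infty$, even
when restricted to $y=\father x$.
\end{proposition}

\begin{proof}
Take the half-line $\Vr=\{0,1,2,\dots\}$ with $\Er_\circ(n,n+1)=1$. Let
$m^2(n)=1$ for even $n$ and $m^2(n)=1/n$ for odd $n$. Then $d\geq1$. For
odd $n$, we have $d(n)=2n$ and $\Er_\circ(n,n\pm1)m^{-2}(n)=d(n)/2$, so
\eqref{e:C0} fails, whatever the root. On the other hand, each edge
$\{x,y\}$ has an even endpoint $x$, for which $p_c(x,y)\leq1/c$, while
$p_c(y,x)\leq1$. A vertex has at most two neighbors, so $r(c)\leq2/c$.
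\end{proof}

\end{document}
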